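# Gibbsian routeing with congestion: uniqueness, optimal mixing, and sampling at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** König and Tóbiás introduced a Gibbs measure for the joint routeing of all messages in a dense multihop network. When congestion is penalized, they left open whether the limiting flow is unique, and the available bound for sampling the measure was exponential. For every convex penalty we prove that the flow is unique and that the decentralized Gibbs sampler mixes in the optimal order of $N\log N$ updates. Without convexity, uniqueness can fail.

The mixing bound comes from a theorem on all networks with diverse routeing, at any load and with constants independent of network size. That theorem also justifies the Erlang fixed point approximation without symmetry assumptions. Finally, for quadratic congestion and no hop limit, we remove the density assumption: the measure can be sampled in polynomial time on every network with one destination, at every temperature.

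## 1. Results

### 1.1 The König–Tóbiás model

There are $N$ users $X_1,\dots,X_N$ in a compact set $W$, and a base station $o$. Fix a hop limit $k\ge2$. User $i$ chooses a trajectory $s^i=(X_i,x_1,\dots,x_{j-1},o)$ with $j=j_i\le k$ hops. The relays $x_l$ are arbitrary users, with repetitions allowed. Let $m_r$ count the uses of user $r$ as a relay. The Gibbs measure of [KT] is
$$
\mathsf P(s)\ \propto\ \prod_{i}N^{1-j_i}e^{-\gamma f(s^i)}\ \prod_r e^{-\beta\eta(m_r)},\qquad \beta,\gamma>0. \tag{1}
$$
The cost $f$ is a continuous function of the positions on the trajectory and of the empirical measure of the users, rescaled by the density $\lambda$. The penalty $\eta$ is bounded below and superlinear. In the key example, $f$ is the sum of the reciprocal signal-to-interference ratios (SIR) of the hops, and $\eta(m)=m(m-1)$.

Let $\lambda\to\infty$, with the rescaled empirical measure converging to $\mu$. König and Tóbiás prove that a functional $\mathcal J$, recalled in (9) below, attains its minimum. They also prove that the empirical measures of trajectories and loads concentrate on its set of minimizers [KT, Proposition 1.3 and Theorem 1.4].

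In the *Gibbs sampler*, each user has a rate-one Poisson clock. When it rings, the user redraws its trajectory from the conditional law under (1). Put
$$
K=\max_{i,s^i}\exp\big\{\gamma f(X_i,o)-\gamma f(s^i)+\beta(j_i-1)(\eta(0)-\eta(1))\big\}\ge1 .
$$
By compactness, $K$ stays bounded as $\lambda\to\infty$. In the key example it does not depend on $\beta$.

**Theorem A.**

1. If $\eta$ is convex, then $\mathcal J$ has exactly one minimizer, for all $\beta,\gamma,k$. Hence the empirical measures converge to it.
2. Let $\eta$ be convex and $N\ge144k^{10}K^2$. For all user positions, all initial states and all $\delta<1/2$, the Gibbs sampler is within total variation distance $\delta$ of $\mathsf P$ at time $C(k,K)\log(N/\delta)$. The order $\log N$, which means $N\log N$ updates, is optimal.
3. For $k=3$ there are a nonconvex $\eta$ and a cost $f$ for which $\mathcal J$ has two minimizers with different mean hop numbers.

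The proof of part 3 also shows that the entropy term in $\mathcal J$ is not convex, contrary to a statement in [KT, §1.3]. The two results we quote from [KT] do not rely on that statement.

### 1.2 Networks with diverse routeing

A *network* has a finite set of resources $r$ and a finite set of routes $a$. Route $a$ has offered traffic $\alpha_a>0$ and uses $a_r\in\mathbb Z_+$ units of $r$, with $1\le\sum_ra_r\le k$. We write $r\in a$ if $a_r\ge1$, and call $a$ *simple* if all $a_r\le1$. Each resource has a nonincreasing acceptance function $\varphi_r:\mathbb Z_+\to[0,1]$.

For a vector $X=(X_a)$ of numbers of calls, put
$$
m_r=\sum_aa_rX_a,\qquad w_r(m)=\prod_{i<m}\varphi_r(i),\qquad w(X)=\prod_rw_r(m_r),\qquad
\pi(X)=\frac{w(X)}Z\prod_a\frac{\alpha_a^{X_a}}{X_a!}.
$$
We assume that $\{w>0\}$ is finite. The law $\pi$ is reversible for the dynamics in which each call ends at rate one and calls on route $a$ start at rate
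$$c_a(X)=\alpha_a\,w(X+e_a)/w(X).$$
Taking $\varphi_r(m)=\mathbf 1\{m<C_r\}$ gives the classical loss network with capacities $C_r$.

Let $L$ bound the load of a resource and $\varepsilon$ the traffic shared by a pair:
$$
\sum_a\alpha_aa_r\le L,\qquad \sum_a\alpha_aa_r(a_s-\mathbf 1_{r=s})\le\varepsilon\qquad\text{for all }r,s .
$$
Set $\kappa=k^2\varepsilon/2$ if all routes are simple, and $\kappa=k^2\varepsilon/2+2k\sqrt{L\varepsilon}$ otherwise.

For a single resource with offered traffic $y$, define
$$
G_r(y)=\sum_m\frac{w_r(m)y^m}{m!},\qquad P_{r,y}(m)=\frac{w_r(m)y^m}{m!\,G_r(y)},\qquad z_r(y)=\frac{G_r'(y)}{G_r(y)} .
$$
Thus $z_r(y)$ is the mean of $\varphi_r$ under $P_{r,y}$. The *Erlang fixed point equations* are
$$
y_r^*=\sum_{a\ni r}\alpha_a\prod_{s\in a\setminus r}z_s(y_s^*). \tag{2}
$$
Write $\nabla_ag(X)=g(X+e_a)-g(X)$ and $\Phi(q,p)=q\log(q/p)-q+p$. Terms with $c_a=0$ are omitted from all sums.

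**Theorem B.** Suppose $\kappa\le1/4$.

1. For all $g$, $\operatorname{Var}_\pi g\le(1-\kappa)^{-1}\,\mathbb E\sum_ac_a(\nabla_ag)^2$.
2. For all $g>0$, $\operatorname{Ent}_\pi g\le C(k,L)\,\mathbb E\sum_ac_a\,\Phi\big(g(X+e_a),g(X)\big)$.

Suppose also that all routes are simple and all $\varphi_r(0)>0$.

3. There are $y_r\in[0,L]$ such that, for every set $S$ of resources,
$$
\Big\|\operatorname{Law}\big((m_r)_{r\in S}\big)-\bigotimes_{r\in S}P_{r,y_r}\Big\|_{\rm TV}\le2kL|S|\sqrt\varepsilon+4|S|^2\varepsilon .
$$
4. Let $A_a=\mathbb Ec_a/\alpha_a$ be the true acceptance probability of route $a$. The unique solution of (2) satisfies
$$
\sum_a\alpha_a\Big|A_a-\prod_{r\in a}z_r(y_r^*)\Big|\le C(k,L)\sqrt\varepsilon\,\sum_a\alpha_a .
$$

The constants do not depend on the size or geometry of the network, or on the $\varphi_r$. The load $L$ need not be small, although the constants grow rapidly with it. The averaging in part 4 cannot be removed (Section 4).

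### 1.3 Arbitrary networks with one destination

Consider a Markov chain on $V\cup\{o\}$, with $V$ finite and $o$ absorbing. Its transition probabilities are given as multiples of $2^{-b}$. Let the integer $T$ bound the expected absorption time from every state.

Run $n$ independent copies from listed states of $V$, and let $m_v$ be their total number of visits to $v$. For $\beta_v\in\mathbb Q_{\ge0}\cup\{\infty\}$, put
$$
\mathcal W=\exp\Big\{-\sum_{v\in V}\beta_v\,m_v(m_v-1)\Big\},\qquad \mathcal Z=\mathbb E\,\mathcal W,
$$
with $\infty\cdot0=0$. Let $\beta_*\ge0$ bound the finite $\beta_v$.

**Theorem C.** There is a randomized algorithm that, with probability at least $3/4$, approximates $\mathcal Z$ within a factor $1\pm\delta$. If $\mathcal Z>0$, one can also sample the law of the walks reweighted by $\mathcal W$, within total variation distance $\delta$. The running times are polynomial in the input length, $T$, $\beta_*$ and $1/\delta$.

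This covers the key example of (1) with $k=\infty$, the version proposed in [KT, §1.8], for every configuration of users. It also covers the permanent. For $n=1$ and $\beta_v\equiv\infty$, it approximates, in relative error, the probability that a Markov chain is absorbed without ever revisiting a state.

The structural hypotheses matter, already for $\beta_v\equiv\infty$:

- With prescribed distinct destinations, deciding whether $\mathcal Z>0$ is NP-hard [FHW].
- With a hop limit on an arbitrary network, it is again NP-hard [IPS].
- With arbitrary hop weights in place of probabilities, large weights encode the Hamiltonian path problem.

### 1.4 Previous work and what is new

**The model.** Uniqueness for (1) was known only for $\beta=0$ [KT, KT2]. As reported in [KT], Morgenstern [M] obtained a sampling bound exponential in the density, and a polynomial one for a variant with capped loads.

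**Diverse routeing.** Kelly [K] proved by convexity that the Erlang fixed point is unique. Its exactness in the diverse routeing limit is known for special families, such as symmetric star networks [Wh, ZK, H]; see the survey [ZZ]. For matchings in regular hypergraphs, see [L] and its references. I know of no earlier version of Theorem B(3) or B(4) for arbitrary networks.

**Functional inequalities.** Theorem B(1) is an application of the Bochner method [BCDP, KKO]. Closely related criteria appear in [CCCYZ, GJMPPS], and they already give a spectral gap for matchings in linear hypergraphs; see also [CW]. The additional observation here is that convex congestion gives a positive semidefinite kernel up to an error controlled by $\kappa$.

Theorem B(2) is an inequality of the type introduced by Wu [Wu]. We prove it by localization, following ideas from [CE, CCCYZ]. The entropy criterion of [CCCYZ] requires strong log-concavity, which we do not assume.

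**Sampling at all temperatures.** Kleer [Kl] did this for congestion games on extension-parallel networks and asked about wider classes. Theorem C uses the following recent theorem, currently in preprint form. Theorems A and B do not use it.

> **Common bases theorem** (OpenAI [O]; Chen and Liu [CL]). There is a fully polynomial randomized approximation scheme for the number of common bases of two matroids of equal rank given by independence oracles.

Chen and Liu also count weighted integer flows. Families of walks are a different object: one flow represents many families, and it may contain cycles that belong to no walk. Our new step is Lemma 3, in which such cycles cancel exactly. I do not know whether Theorem C extends to all convex penalties.

## 2. The spectral gap

Each $c_a$ is nonincreasing in $X$ and at most $\alpha_a$. Detailed balance gives
$$
\mathbb E[X_aF(X-e_a)]=\mathbb E[c_aF(X)]. \tag{3}
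$$
Let $\mathcal L$ be the generator of the dynamics. Its Dirichlet form is $\mathcal E(g)=\mathbb E\sum_ac_a(\nabla_ag)^2$.

**Lemma 1.** If $\kappa<1$, then $\operatorname{Var}_\pi g\le\mathcal E(g)/(1-\kappa)$.

*Proof.* Write $g_a=\nabla_ag$ and $c_{ab}(X)=c_a(X)c_b(X+e_a)$, which is symmetric in $a,b$. Then $\mathcal Lg=B-D$, where $B=\sum_ac_ag_a$ and $D=\sum_aX_ag_a(X-e_a)$. By (3),
$$
\mathbb E[BD]=\mathbb E\sum_{a,b}c_{ab}\,g_a(X)g_b(X+e_a),\qquad
\mathbb E[D^2]=\mathcal E(g)+\mathbb E\sum_{a,b}c_{ab}\,g_a(X+e_b)g_b(X+e_a).
$$
Substituting $g_b(X+e_a)=g_b+\nabla_a\nabla_bg$ gives the Bochner identity
$$
\mathbb E(\mathcal Lg)^2=\mathcal E(g)+\mathbb E\sum_{a,b}c_{ab}(\nabla_a\nabla_bg)^2+\mathbb E\sum_{a,b}(c_ac_b-c_{ab})g_ag_b. \tag{4}
$$

Fix $X$. If $c_ac_b>0$, then $c_{ab}=c_ac_b\prod_r(1-t_r(a,b))$, where
$$
1-t_r(a,b)=\frac{w_r(m_r)\,w_r(m_r+a_r+b_r)}{w_r(m_r+a_r)\,w_r(m_r+b_r)} .
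$$
Since $\varphi_r$ is nonincreasing, $t_r\in[0,1]$. It vanishes unless $r$ lies on both routes. For all pairs with $a_r=b_r=1$ it takes one common value $\theta_r\ge0$.

Put $u_a=c_ag_a$. By the Bonferroni inequalities, $1-\prod_r(1-t_r)$ differs from $\sum_rt_r$ by at most $\sum_{r<s}t_rt_s$. So the last sum in (4) is at least
$$
\sum_r\theta_r\Big(\sum_{a:\,a_r=1}u_a\Big)^2-2\sum_r\Big(\sum_{a:\,a_r\ge2}|u_a|\Big)\Big(\sum_{b\ni r}|u_b|\Big)-\sum_{r<s}\Big(\sum_{a\ni r,s}|u_a|\Big)^2 .
$$
The first term is nonnegative. By Cauchy–Schwarz, the second has absolute value at most
$$2\sqrt{L\varepsilon}\sum_r\sum_{a\ni r}c_ag_a^2\le2k\sqrt{L\varepsilon}\sum_ac_ag_a^2,$$
and it vanishes if all routes are simple. Likewise, the third has absolute value at most $\binom k2\varepsilon\sum_ac_ag_a^2$.

Hence $\mathbb E(\mathcal Lg)^2\ge(1-\kappa)\mathcal E(g)$. Applied to eigenfunctions, this shows that every nonzero eigenvalue of $-\mathcal L$ is at least $1-\kappa$. The chain is irreducible, so the lemma follows. ∎

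This proves Theorem B(1).

## 3. The entropy inequality

Assume $\kappa\le1/4$. Write $H$ for relative entropy.

**Lemma 2.** Let $0<\sigma\le1$. Let $\pi$ be the law of the network with traffic $\sigma\alpha$ and any nonincreasing acceptance functions, and put $p_a=\mathbb E_\pi X_a$. If $Q\ll\pi$ has means $q_a$, then
$$
\sum_a\Phi(q_a,p_a)\le(1+C_1\sqrt\sigma)\,H(Q|\pi),\qquad C_1=C_1(k,L).
$$

*Proof.* Discard routes with $p_a=0$, and put $B=e^{\sigma kL}$.

*Marginals.* The routes that meet $a$ have total traffic at most $\sigma kL$. Since $w$ is nonincreasing, deleting them divides $Z$ by at most $B$. So all resources of $a$ are idle with probability at least $1/B$, and $p_a=\mathbb Ec_a\ge c_a(0)/B$. Let $\pi_u\propto e^{\langle u,X\rangle}\pi$, which is the network with traffic $\sigma\alpha_ae^{u_a}$. By (3),
$$
\mathbb E_{\pi_u}X_a\le e^{u_a}c_a(0)\le Bp_ae^{u_a}. \tag{5}
$$

*Exponential moments.* Put $\Lambda(u)=\log\mathbb E_\pi e^{\langle u,X-p\rangle}$ and $\psi(x)=e^x-1-x$. Split $u=u'+u''$, where $u'$ keeps the coordinates that are at most $\log2$ and $u''$ keeps the others.

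For $t\in[0,1]$, the network $\pi_{tu'}$ has parameter at most $2\sigma\kappa\le\sigma/2$. Lemma 1 and (5) give
$$
\Lambda(u')=\int_0^1(1-t)\operatorname{Var}_{\pi_{tu'}}\langle u',X\rangle\,dt\le(1+\sigma)B\sum_ap_a\psi(u'_a).
$$
For $x\ge\log2$ we have $e^x-1\le4\psi(x)$. Differentiating along $u'+tu''$ and using (5), we get
$$
\Lambda(u)-\Lambda(u')\le\sum_ap_a\big(B(e^{u''_a}-1)-u''_a\big)\le(4B-3)\sum_ap_a\psi(u''_a).
$$
Therefore $\Lambda(u)\le\Gamma\sum_ap_a\psi(u_a)$ for all $u$, where $\Gamma=1+4\sigma e^{kL}$.

*Duality.* Write $q_a=(1+x_a)p_a$ and $\psi^*(x)=(1+x)\log(1+x)-x$, so that $\Phi(q_a,p_a)=p_a\psi^*(x_a)$. Then
$$
H(Q|\pi)\ge\sup_u\{\langle u,q-p\rangle-\Lambda(u)\}\ge\Gamma\sum_ap_a\psi^*(x_a/\Gamma). \tag{6}
$$
Now $\psi^*(x)=x^2I(x)$, where $I(x)=\int_0^1\frac{1-s}{1+sx}\,ds$. Let $\tau=1/\Gamma$. For $x\ge0$ we have $I(x)\le I(\tau x)$. For $-1\le x\le0$ we have $I(\tau x)\ge1/2$ and
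$$
I(x)-I(\tau x)\le\int_0^1\frac{1-\tau}{1-\tau s}\,ds\le2\sqrt{1-\tau},
$$
because $1-\tau s\ge\sqrt{(1-\tau)(1-s)}$. In both cases,
$$\psi^*(x)\le\Gamma^2\big(1+4\sqrt{\Gamma-1}\big)\psi^*(x/\Gamma).$$
With (6), this proves the lemma. ∎

*Proof of Theorem B(2).* Give each call of $X\sim\pi$ an independent uniform mark in $[0,1]$. Let $Y_t$ count, by route, the calls with mark at most $t$.

The marked configuration is a Poisson process reweighted by $w(X)$. Hence, given $Y_t=Y$, the remainder $X-Y$ is a network with traffic $(1-t)\alpha$ and acceptance functions $\varphi_r(m_r(Y)+\cdot)$.

Let $\xi_t$ have independent Poisson coordinates with means $(1-t)\alpha_a$, and put
$$
h_t(Y)=\mathbb E\,w(Y+\xi_t),\qquad g_t(Y)=\frac{\mathbb E\,(gw)(Y+\xi_t)}{h_t(Y)},\qquad \lambda_a(t,Y)=\alpha_a\frac{h_t(Y+e_a)}{h_t(Y)} .
$$
Then $Y_t$ is a pure birth process with rates $\lambda_a$, and $g_t(Y_t)=\mathbb E[g\,|\,Y_t]$ is a martingale. Therefore
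$$\mathcal H(t):=\mathbb E\operatorname{Ent}(g\,|\,Y_t)=\mathbb E[g\log g]-\mathbb E[g_t(Y_t)\log g_t(Y_t)]$$
satisfies
$$
-\mathcal H'(t)=\mathbb E\sum_a\lambda_a\,\Phi\big(g_t(Y_t+e_a),g_t(Y_t)\big). \tag{7}
$$

Given $Y_t=Y$, the mean of $X_a-Y_a$ is $(1-t)\lambda_a$. Under the conditional law reweighted by $g$, it is $(1-t)\lambda_a\,g_t(Y+e_a)/g_t(Y)$. Apply Lemma 2 to these two laws, multiply by $g_t(Y)$, and average. Since $\Phi$ is homogeneous of degree one,
$$
-(1-t)\mathcal H'(t)\le\big(1+C_1\sqrt{1-t}\big)\mathcal H(t).
$$
So $v(t)=\mathcal H(t)/(1-t)$ satisfies $v'\ge-C_1(1-t)^{-1/2}v$, which gives $v(0)\le e^{2C_1}v(1-)$.

Here $v(0)=\operatorname{Ent}_\pi g$. The state space is finite and $\mathcal H(1)=0$, so (7) gives $v(1-)=\mathbb E\sum_ac_a\Phi(g(X+e_a),g(X))$. ∎

## 4. Independence and the Erlang fixed point

*Proof of Theorem B(3).* Define
$$
\hat y_r(X)=\sum_{a\ni r}\alpha_a\prod_{s\in a\setminus r}\varphi_s(m_s),\qquad y_r=\mathbb E\hat y_r,\qquad \alpha_{rs}=\sum_{a\ni r,s}\alpha_a .
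$$
Then $\sum_{a\ni r}c_a=\varphi_r(m_r)\hat y_r$ and $|\nabla_b\hat y_r|\le\sum_{s\in b\setminus r}\alpha_{rs}$. By Lemma 1 and Cauchy–Schwarz,
$$
\operatorname{Var}\hat y_r\le\tfrac43\,kL\sum_{s\ne r}\alpha_{rs}^2\le\tfrac43\,k^2L^2\varepsilon. \tag{8}
$$

We now use the generator form of Stein's method. Let $\mathcal G$ generate independent birth–death chains indexed by $r\in S$, with birth rate $y_r\varphi_r(m)$ and death rate $m$. Its stationary law is $P=\bigotimes_{r\in S}P_{r,y_r}$.

Since $\varphi_r$ is nonincreasing, two copies at distance one can be coupled to stay at distance one until they coalesce, which happens at rate at least one. So for $0\le F\le1$, the function
$$h=\int_0^\infty(e^{t\mathcal G}F-\mathbb E_PF)\,dt$$
is 1-Lipschitz in each coordinate and solves $\mathcal Gh=\mathbb E_PF-F$.

Regard $h$ as a function of $X$. Then $\mathbb E\mathcal Lh=0$. In $\mathcal Lh$, replace the increment caused by each route by the sum of its one-coordinate increments. The result is
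$$\mathcal Gh+\sum_{r\in S}(\hat y_r-y_r)\,\varphi_r(m_r)\,\big(h(m+e_r)-h(m)\big).$$
The replacement affects only routes with $j=|a\cap S|\ge2$. Each changes the expectation by at most $2j\,\mathbb E(c_a+X_a)\le4j(j-1)\alpha_a$, and these errors sum to at most $4|S|^2\varepsilon$. Together with (8), this bounds $|\mathbb E\mathcal Gh|=|\mathbb EF-\mathbb E_PF|$ as claimed. ∎

*Proof of Theorem B(4).* Brouwer's theorem gives a solution of (2), and every solution has coordinates in $[0,L]$. Put
$$\Delta=2k^2L\sqrt\varepsilon+4k^2\varepsilon,\qquad L_r=\sum_{a\ni r}\alpha_a,\qquad \zeta_a=\prod_{r\in a}z_r(y_r),\qquad \zeta_a^*=\prod_{r\in a}z_r(y^*_r).$$
Let $\bar m_r(y)=yz_r(y)$, the mean of $P_{r,y}$.

Part 3 with $S=a$ gives $|A_a-\zeta_a|\le\Delta$. Part 3 with $S=a\setminus r$, together with (2), gives
$$
\bar m_r(y_r)-\bar m_r(y_r^*)=\sum_{a\ni r}\alpha_a(\zeta_a-\zeta_a^*)+E_r,\qquad|E_r|\le\Delta L_r .
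$$

The law $P_{r,y}$ increases stochastically with $y$, so $z_r$ is nonincreasing. For $0<y\le L$ we have
$$
0\le-(\log z_r)'=\frac{G_r'}{G_r}-\frac{G_r''}{G_r'}\le z_r,\qquad
\bar m_r'=\frac{\operatorname{Var}_{P_{r,y}}(m)}y\ge\frac{P_{r,y}(0)\,\bar m_r}y\ge e^{-L}z_r .
$$
Hence $d_r=\log z_r(y_r)-\log z_r(y_r^*)$ satisfies
$$d_r\big(\bar m_r(y_r)-\bar m_r(y_r^*)\big)\le-e^{-L}d_r^2.$$
On the other hand,
$$
\sum_rd_r\sum_{a\ni r}\alpha_a(\zeta_a-\zeta_a^*)=\sum_a\alpha_a(\log\zeta_a-\log\zeta_a^*)(\zeta_a-\zeta_a^*)\ge0 .
$$
Thus $e^{-L}\|d\|_2^2\le-\langle d,E\rangle$, and so $\|d\|_2\le e^L\|E\|_2$. The same argument with $E=0$ shows that (2) has only one solution. Finally,
$$
\sum_a\alpha_a|\zeta_a-\zeta_a^*|\le\sum_rL_r|d_r|\le e^L\Delta\sum_rL_r^2\le kLe^L\Delta\sum_a\alpha_a .\qquad∎
$$

**Why the averaging is needed.** We adapt Lee's counterexample to Kahn's conjecture on random matchings (see [L, §1]). Take a rooted tree of resources of capacity one, with all leaves at the same depth. Each non-leaf has $d$ routes of traffic $5/d$, each using it and two new children. Then $L\le10$ and $\varepsilon=5/d$.

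Let $z>0$ solve $1/z=1+5(1+1/d)z^2$. Add one-resource routes of traffic $5z^2$ at the leaves and $5z^2/d$ at the root. Then (2) predicts acceptance probability $z$ at every resource.

The exact idle probabilities at the tops of the subtrees are the iterates of $x\mapsto1/(1+5x^2)$ started from $z$. This map is injective on $[0,1]$ and has a repelling fixed point $x_*$. We have $z\ne x_*$, and $z\to x_*$ as $d\to\infty$. So for a suitable depth, the error at the root stays bounded away from zero although $\varepsilon\to0$.

## 5. Proof of Theorem A

### 5.1 Mixing (part 2)

**The model as a network.** Give each user a transmitter resource of capacity one, and a relay resource with
$$
\varphi(m)=\exp\{-\beta[\eta(m+1)-\eta(m)-\eta(1)+\eta(0)]\}.
$$
Convexity of $\eta$ makes $\varphi$ nonincreasing, with $\varphi(0)=1$.

The routes are the trajectories with $j\ge2$ hops. Each uses its transmitter resource and its relays. A user with no active route sends directly to $o$. Let $\alpha_a$ be $N^{1-j}$ times the exponential in the definition of $K$. Then $\pi$ is exactly (1), and $\alpha_a\le KN^{1-j}$.

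Each transmitter has traffic at most $kK$. Counting the trajectories through one or two given resources shows that we may take $L=k^2K$ and $\varepsilon=k^3K/N$. Hence $\kappa\le3k^5K/\sqrt N\le1/4$.

**Entropy decay.** Condition on all users except $i$, and evaluate the $c_a$ with $i$ sending directly. User $i$ sends directly with probability
$$p_0=\Big(1+\sum_{a\text{ of }i}c_a\Big)^{-1}\ge(1+kK)^{-1},$$
and chooses route $a$ with probability $p_a=p_0c_a$. Let $g_0$ and $g_a$ be the corresponding values of a function $g>0$. Then
$$
\operatorname{Cov}_i(g,\log g)\ge p_0\sum_ap_a(g_a-g_0)\log\frac{g_a}{g_0}\ge\frac1{1+kK}\sum_ap_0c_a\Phi(g_a,g_0).
$$
Average and sum over $i$. Theorem B(2) gives
$$\operatorname{Ent}_\pi g\le C_2\sum_i\mathbb E\operatorname{Cov}_i(g,\log g),\qquad C_2=C_2(k,K).$$
The sum on the right is the entropy dissipation of the Gibbs sampler. So relative entropy decays at least as fast as $e^{-t/C_2}$.

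**The initial state.** With probability at least $1-\delta/2$, every clock has rung by time $t_0=\log(2N/\delta)$. Condition on such a schedule, and order the users by their last ring before $t_0$.

Fix a configuration $X$, and let $X^{<i}$ consist of its routes that belong to users earlier than $i$. Suppose these users made their last choices in agreement with $X$. By monotonicity of $c_a$, user $i$ then picks route $a$ with probability at most $c_a(X^{<i})$. It picks the direct hop with probability at most one.

The product of these bounds telescopes to $w(X)\prod_a\alpha_a^{X_a}=Z\pi(X)$, and $Z\le(1+kK)^N$. So at time $t_0$ the conditional law has relative entropy at most $N\log(1+kK)$, whatever the initial state. Entropy decay and Pinsker's inequality give the upper bound.

**Optimality.** Start with $s^i=(X_i,X_i,o)$ for all $i$. At time $\frac12\log N$, about $\sqrt N$ users have not updated. In equilibrium, the expected number of users with this trajectory is at most $K$. So the distance from equilibrium at that time tends to one. ∎

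An update needs at most $kK$ proposals on average. Propose $j$ and the relays uniformly, and accept with probability $N^{j-1}c_a/K$, or $1/K$ for the direct hop.

### 5.2 Uniqueness (part 1)

The variables of $\mathcal J$ are measures $\nu_j$ on $W^j$ for $1\le j\le k$, and $\mu_m$ on $W$ for $m\ge0$. The constraints are:

- the transmitter marginals of the $\nu_j$ sum to $\mu$;
- $\sum_m\mu_m=\mu$;
- $M:=\sum_mm\mu_m$ equals the sum of all relay marginals of the $\nu_j$.

Put $p_x(m)=\frac{d\mu_m}{d\mu}(x)$, $\rho=\frac{dM}{d\mu}$ and $h(\nu|\nu')=\int\log\frac{d\nu}{d\nu'}\,d\nu$. By [KT, Appendix A], the functional is
$$
\begin{aligned}
\mathcal J={}&\sum_jh\big(\nu_j\,\big|\,\mu\otimes M^{\otimes(j-1)}\big)+\int\sum_mp_x(m)\big[\log(m!\,p_x(m))+\beta\eta(m)\big]\,\mu(dx)\\
&+M(W)\big(1+\log\mu(W)\big)+\gamma\sum_j\int f\,d\nu_j .
\end{aligned}\tag{9}
$$
Comparison with the Poisson law gives $\sum_mp_x(m)\log(m!\,p_x(m))\ge\rho\log\rho-\rho$. So if $\mathcal J<\infty$, then $\rho\log\rho$ is integrable, and the first sum in (9) equals
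$$\sum_jh(\nu_j|\mu^{\otimes j})-\int\rho\log\rho\,d\mu.$$

Let $G(y)=\sum_me^{-\beta\eta(m)}y^m/m!$, and let $P_y$ be the corresponding law on $\mathbb Z_+$. Its mean increases strictly from $0$ to $\infty$. Let $y(\rho)$ be the parameter with mean $\rho$. For any law $p$ with mean $\rho$, and $y=y(\rho)$,
$$
\sum_mp(m)\big[\log(m!\,p(m))+\beta\eta(m)\big]=H(p|P_y)+U(\rho),\qquad U(\rho):=\rho\log y-\log G(y).
$$
Note that $U'=\log y$. Thus every minimizer has $p_x=P_{y(\rho(x))}$ almost everywhere, and its $(\nu_j)$ minimizes
$$
\sum_jh(\nu_j|\mu^{\otimes j})+\int\tilde U(\rho)\,d\mu+\text{linear terms},\qquad\tilde U(\rho)=U(\rho)-\rho\log\rho+\rho. \tag{10}
$$
Since $\rho=yG'(y)/G(y)$,
$$
\tilde U'(\rho)=\log\frac y\rho=-\log\mathbb E_{P_y}e^{-\beta(\eta(m+1)-\eta(m))}.
$$
For convex $\eta$ this is nondecreasing, because $P_y$ increases stochastically with $y$. Hence $\tilde U$ is convex.

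The density $\rho$ is linear in $(\nu_j)$, the remaining constraint is linear, and $h(\cdot|\mu^{\otimes j})$ is strictly convex. So (10) has at most one minimizer, and it determines the $\mu_m$. Existence and convergence follow from the results of [KT] quoted in Section 1.1. ∎

### 5.3 A phase transition (part 3)

Take $\mu(W)=1$, $k=3$ and $\beta=\gamma=1$. Let $f=-\theta(j-1)$ on trajectories with $j$ hops. Put $t_j=\nu_j(W^j)$, and now let $\rho$ denote the number $M(W)=t_2+2t_3\in[0,2]$.

The function $U$ is convex for every $\eta$. Jensen's inequality in (9) therefore shows that the minimum of $\mathcal J$ at given $\rho$ is
$$
S(\rho)-\rho\log\rho+\rho+U(\rho)-\theta\rho. \tag{11}
$$
Here $S(\rho)$ is the minimum of $\sum_jt_j\log t_j$ over probability vectors with $t_2+2t_3=\rho$. The value (11) is attained by $\nu_j=t_j\mu^{\otimes j}$ and $\mu_m=P_{y(\rho)}(m)\mu$.

The optimal $t$ is geometric, and $1/S''$ is its variance. At $\rho=2/7$ it is $(16,4,1)/21$, with variance $44/147>2/7$. So $S(\rho)-\rho\log\rho$ has negative second derivative there.

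For an integer $n$, set $\eta(n)=-\log n!$ and $\eta(m)=nm^2$ for $m\ne n$. Using a law supported on $\{0,n\}$ gives $U\le0$ on $[0,2]$. Taking $\log y=-n^{-1/2}$ in $U(\rho)=\sup_y\{\rho\log y-\log G(y)\}$ gives
$$
U\ge-2n^{-1/2}-\log\big(1+e^{-\sqrt n}+2e^{-n}\big).
$$
So $U\to0$ uniformly on $[0,2]$, and (11) is not convex for large $n$.

A continuous nonconvex function on a compact interval has a supporting line that touches it at two points. Choose $\theta$ to make that line horizontal. Then $\mathcal J$ has two minimizers with different mean hop numbers $1+\rho$. ∎

## 6. Proof of Theorem C

### 6.1 Disjoint paths as common bases

Consider a directed multigraph on $\mathcal U\sqcup\mathcal O$. The vertices of $\mathcal O$ are sinks, and every vertex of $\mathcal U$ has an outgoing arc. Let $\mathcal S\subseteq\mathcal U$ be a set of sources, with $|\mathcal S|=|\mathcal O|=n$.

A *selection* consists of one outgoing arc at each vertex of $\mathcal U$. It is *good* if following its arcs from the $n$ sources leads to $n$ distinct sinks. The resulting paths are then simple and disjoint.

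**Lemma 3.** Define two matroids on the arcs. A set is independent in the partition matroid $\mathcal M_1$ if its tails are distinct. It is independent in the transversal matroid $\mathcal M_2$ if each of its arcs can be assigned one of its two endpoints, injectively and avoiding $\mathcal S$. Both have rank at most $|\mathcal U|$, and the good selections are exactly their common independent sets of size $|\mathcal U|$.

*Proof.* The bases of $\mathcal M_1$ are the selections. Exactly $|\mathcal U|$ vertices lie outside $\mathcal S$, so an assignment for a selection must be a bijection onto these vertices.

Each component of a selection is either a tree directed towards one sink, or a unicyclic graph with no sink. There are exactly $n$ trees. Comparing the numbers of arcs and vertices, a bijection requires that each tree contain exactly one source and each unicyclic component none.

This condition is also sufficient. Orient each tree away from its source. Orient each unicyclic component around its cycle and then away from it. Assign each arc its new head.

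Finally, the condition says exactly that the selection is good. ∎

Independence in $\mathcal M_2$ is tested by bipartite matching. If its rank is less than $|\mathcal U|$, there is no good selection. Otherwise the common bases theorem counts good selections approximately. Deletion and contraction make common bases self-reducible, so they can also be sampled almost uniformly [JVV].

Vertices off the paths choose their arcs freely. Their choices, including all cycles, therefore have total probability one and drop out.

### 6.2 From soft congestion to disjoint paths

Let $\delta<1/4$.

**Step 1: only short walks matter.** Let $p_{\min}$ be the smallest positive transition probability, and suppose $\mathcal Z>0$. Take a family of walks of positive weight and erase the loops of each walk. This does not increase any $m_v$. Hence
$$
\mathcal Z\ge p_{\min}^{\,n|V|}e^{-\beta_*n^2|V|}.
$$
From any state, a walk is absorbed within $2T$ steps with probability at least $1/2$. So the total length exceeds $2Tnj$ with probability at most $n2^{-j}$. Since $\mathcal W\le1$, there is a polynomially bounded $\ell_0$ such that families of total length above $\ell_0$ contribute at most $\delta\mathcal Z$.

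**Step 2: fair coins.** Represent the transition from $v$ by a partition of $[0,1)$ into intervals, one for each target. Reveal the binary digits of a uniform number until the target is determined. At each of the $b$ levels, at most $|V|$ dyadic intervals are undecided.

Make the undecided intervals new states, with $\beta=0$. Each state now has two equally likely successors, possibly equal. The families retained in Step 1 have total length at most $\ell=b\ell_0$.

**Step 3: layers.** Let $D=\lceil(2\beta_*+2)\ell^3/\delta\rceil$. Make the following replacements.

- A state with $\beta_v<\infty$ becomes $J_v=\lfloor2\beta_vD\rfloor+1$ consecutive layers of $D$ vertices.
- A state with $\beta_v=\infty$ becomes one layer with a single vertex.
- The state $o$ becomes one layer of $n$ sinks.

From a vertex, move to a uniform vertex of the next layer. After the last layer of $v$, the next layer is the first layer of one of its two successors, chosen by a fair coin. Add $n$ new source vertices, each leading to a uniform vertex in the first layer of its starting state.

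Using parallel arcs, each of these moves is a uniform choice among $2Dn$ arcs. The multigraph has polynomial size.

**Step 4: comparison.** A uniform selection follows a given family of disjoint simple paths with probability equal to the product of the step probabilities, because the tails are distinct. This is also the probability that $n$ independent random walks on the multigraph follow those paths.

Given their projection $\omega$ to the chain, these walks choose a vertex independently and uniformly at each passage through a layer. Therefore
$$
\Pr(\text{the selection is good and projects to }\omega)=\frac{n!}{n^n}\,\Pr(\omega)\,\widetilde{\mathcal W}(\omega), \tag{12}
$$
where
$$
\widetilde{\mathcal W}=\prod_{v:\,\beta_v<\infty}\ \prod_{i<m_v}\Big(1-\frac iD\Big)_+^{J_v}\ \prod_{v:\,\beta_v=\infty}\mathbf 1\{m_v\le1\}.
$$
Since $1-x\le e^{-x}$ and $J_v\ge2\beta_vD$, we always have $\widetilde{\mathcal W}\le\mathcal W$. If $\sum_vm_v\le\ell$, the bound $\log(1-x)\ge-x-x^2$ for $0\le x\le1/2$ gives
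$$
\widetilde{\mathcal W}\ge\mathcal W\exp\Big\{-\frac{2\beta_*+2}D\sum_vm_v^3\Big\}\ge e^{-\delta}\,\mathcal W .
$$
By Step 1, $(1-2\delta)\mathcal Z\le\mathbb E\widetilde{\mathcal W}\le\mathcal Z$. When $\mathcal Z>0$, the two reweighted laws are therefore within total variation distance $2\delta$.

By (12), counting good selections estimates $\mathbb E\widetilde{\mathcal W}$, and projecting a uniform good selection samples the law reweighted by $\widetilde{\mathcal W}$. Section 6.1 does both in polynomial time. Rescaling $\delta$ completes the proof. ∎

### 6.3 The König–Tóbiás model without a hop limit

Let $g(x,y)\in[g_-,g_+]$ be the reciprocal SIR of a hop, where $g_->0$. For users $x,y$, put
$$A(x,y)=N^{-1}e^{-\gamma g(x,y)},\qquad a(x)=e^{-\gamma g(x,o)}.$$
The row sums of $A$ are at most $q=e^{-\gamma g_-}<1$. So $h=\sum_{j\ge0}A^ja$ satisfies $e^{-\gamma g_+}\le h\le(1-q)^{-1}$.

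Define a Markov chain by
$$p(x,y)=A(x,y)h(y)/h(x),\qquad p(x,o)=a(x)/h(x).$$
Start each walk at a private copy of its transmitter with $\beta_v=0$, and put $\beta_v=\beta$ at the relays. The reweighted law is then (1) with $k=\infty$ and $\eta(m)=m(m-1)$. Its partition function is $\mathcal Z\prod_ih(X_i)$.

The chain survives $t$ steps with probability at most $q^te^{\gamma g_+}/(1-q)$, which bounds $T$. Round its transition probabilities to binary fractions with relative error $\delta/\ell_0$, where $\ell_0$ is computed in Step 1 with $p_{\min}/2$ and $8T$. Step 1 then applies to both chains, so rounding changes $\log\mathcal Z$ and the reweighted law by $O(\delta)$.

Theorem C therefore applies to every configuration of users, in time polynomial in $N$, $\beta$, $\gamma g_+$, $1/(\gamma g_-)$ and $1/\delta$.
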